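\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbf D}
\newcommand{\bfL}{\mathbf\Lambda}
\newcommand{\bfX}{\mathbf X}
\newcommand{\vv}{\mathbf v}
\newcommand{\vu}{\mathbf u}
\newcommand{\vw}{\mathbf w}
\newcommand{\ve}{\mathbf e}
\newcommand{\vp}{\mathbf p}
\newcommand{\J}{\mathcal J}
\newcommand{\calH}{\mathcal H}
\newcommand{\calD}{\mathcal D}
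\newcommand{\calQ}{\mathcal Q}
\newcommand{\calX}{\mathcal X}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\sfA}{\mathsf A}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Var}{Var}

\title{The optimal regularity of Manhattan manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the regularity of the Manhattan manifolds that Cantrell, Reyes and Sert attach to tuples of hyperbolic metric potentials on a hyperbolic group. These manifolds were known to be $C^1$. We prove that they are always $C^2$. For independent potentials the Hessian is positive definite, so the gradient gives a diffeomorphism onto the interior of the joint translation spectrum.

This is optimal. For every non-elementary hyperbolic group and every modulus of continuity, there are hyperbolic metrics whose Hessian violates that modulus at every point. In particular, Manhattan curves need not be analytic. We also show that the joint translation spectrum is approached at the sharp speed $1/T$.
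\end{abstract}

\maketitle

\section{Introduction}

Let $d_1,d_2$ be left-invariant metrics on a group $\G$ with identity element $o$. Their \emph{Manhattan curve} is the graph of the function that sends $t\in\R$ to the critical exponent of
\[
s\mapsto\sum_{x\in\G}e^{-td_1(o,x)-sd_2(o,x)}.
\]
Burger \cite{burger} introduced this curve for convex cocompact actions on rank one symmetric spaces and proved that it is $C^1$. Sharp \cite{sharp} showed that it is analytic for closed hyperbolic surfaces. For a general hyperbolic group, Cantrell and Tanaka \cite{CT1} proved that the curve is $C^1$ for all hyperbolic metrics quasi-isometric to a word metric. They also proved that it is analytic for two word metrics and for two strongly hyperbolic metrics \cite[Theorems 5.4 and 5.5]{CT2}.

In \cite{CRS}, Cantrell, Reyes and Sert replaced the pair of metrics by a tuple of \emph{hyperbolic metric potentials}. They showed that the resulting \emph{Manhattan manifold} is $C^1$ and that its gradient parametrizes the interior of a convex body, the \emph{joint translation spectrum}. Since then, $C^1$ regularity has been extended to relatively Anosov groups by Reyes and Wang \cite{RW}, who also report an independent proof by Kim, Oh and Zimmer. Cantrell, Carrasco, Corso and Rodr\'iguez-Hertz \cite{CCCR} obtained it for quasimorphisms on subshifts and for right-angled Artin and Coxeter groups. The results on higher derivatives quoted above rely on H\"older potentials and transfer operators, which a general hyperbolic metric does not provide. Even for filling geodesic currents on a surface, Jyothis and Mart\'inez-Granado \cite{JM} ask whether the curve is $C^2$, and whether it is analytic.

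In this article we find the exact regularity in the setting of \cite{CRS}: Manhattan manifolds are always $C^2$, and in general they are no better.

\subsection{Hyperbolic metric potentials}
Let $\G$ be a non-elementary hyperbolic group, and let $d$ be the word metric of a finite symmetric generating set $S$. For $\varphi:\G\times\G\to\R$ put
\[
(x|y)^\varphi_w=\tfrac12\big(\varphi(x,w)+\varphi(w,y)-\varphi(x,y)\big).
\]
The space $\calH_\G$ of \emph{hyperbolic metric potentials} consists of the left-invariant functions $\varphi$ for which
\begin{equation}\label{eq.norm}
\|\varphi\|:=\max_{s\in S}|\varphi(o,s)|+\sup_{x,y,w\in\G}\frac{|(x|y)^\varphi_w|}{1+(x|y)^d_w}<\infty .
\end{equation}
It does not depend on $S$. It contains all quasimorphisms, as well as the set $\calD_\G$ of left-invariant hyperbolic pseudo metrics quasi-isometric to $d$. We write $\varphi(x)=\varphi(o,x)$ and $\ell_\varphi(x)=\lim_m\varphi(x^m)/m$. The potentials that are proper and bounded below form a cone $\calH_\G^{++}$. Potentials are \emph{independent} if no non-trivial linear combination of them is bounded.

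Fix $\D=(\psi_1,\dots,\psi_n)\in\calH_\G^n$ and $\psi\in\calH_\G^{++}$, and set
\[
\D_\psi(x)=\frac{\D(x)}{\psi(x)},\qquad \bfL_\psi(x)=\frac{(\ell_{\psi_1}(x),\dots,\ell_{\psi_n}(x))}{\ell_\psi(x)} .
\]
For $T>R$ let $S_R(T)=\{x:|\psi(x)-T|\le R\}$ and $S^{\ell_\psi}_R(T)=\{x:|\ell_\psi(x)-T|<R\}$. By \cite[Theorem 1.4]{CRS}, if $R$ is large then $\D_\psi(S_R(T))$ and $\bfL_\psi(S_R^{\ell_\psi}(T))$ converge in the Hausdorff metric, as $T\to\infty$, to the same compact convex set. This set is the \emph{joint translation spectrum} $\J_\psi(\D)$.

The \emph{Manhattan manifold} is the graph of the function $\theta_{\D/\psi}:\R^n\to\R$ that sends $\vv$ to the critical exponent of
\[
s\mapsto\sum_{x\in\G}e^{-\langle\vv,\D(x)\rangle-s\psi(x)}.
\]

\subsection{Second derivatives}
By \cite[Theorems 1.11 and 1.12]{CRS}, the function $\theta_{\D/\psi}$ is $C^1$. If $\psi_1,\dots,\psi_n,\psi$ are independent, it is moreover strictly convex and $-\nabla\theta_{\D/\psi}$ is a homeomorphism from $\R^n$ onto $\Int(\J_\psi(\D))$. Our main result gains one derivative under the same hypotheses.

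\begin{theorem}[Regularity]\label{thm.C2}
For all $\D\in\calH_\G^n$ and $\psi\in\calH_\G^{++}$, the function $\theta_{\D/\psi}$ is of class $C^2$. If $\psi_1,\dots,\psi_n,\psi$ are independent, then its Hessian is positive definite at every point, and
\[
-\nabla\theta_{\D/\psi}:\R^n\to\Int(\J_\psi(\D))
\]
is a $C^1$-diffeomorphism.
\end{theorem}

Filling currents induce pseudo metrics in $\calD_\G$ \cite{CR}, so this answers the $C^2$ question of \cite{JM} affirmatively.

\subsection{Failure of higher regularity}
The norm \eqref{eq.norm} makes $\calH_\G$ a Banach space. Let $\calX_n$ be the set of independent tuples $(\D,\psi)$ of $n+1$ \emph{symmetric} potentials with $\psi\in\calH_\G^{++}$. We will see that it is a non-empty open subset of the Banach space of symmetric tuples. A \emph{modulus of continuity} is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$.

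\begin{theorem}[Optimality]\label{thm.sharp}
Let $n\ge1$ and let $\omega$ be a modulus of continuity. For a residual set of tuples $(\D,\psi)\in\calX_n$, the function $\theta=\theta_{\D/\psi}$ satisfies
\begin{equation}\label{eq.bad}
\limsup_{\vv\to\vv_0}\frac{\|\nabla^2\theta(\vv)-\nabla^2\theta(\vv_0)\|}{\omega(\|\vv-\vv_0\|)}=\infty\qquad\text{for every }\vv_0\in\R^n .
\end{equation}
Moreover, \eqref{eq.bad} holds for some tuple of metrics $\psi_1,\dots,\psi_n,\psi\in\calD_\G$.
\end{theorem}

Taking $n=1$ and $\omega(r)=1/\log(2+1/r)$ gives the following.

\begin{corollary}
Every non-elementary hyperbolic group has two metrics in $\calD_\G$ whose Manhattan curve is nowhere three times differentiable, and is not $C^{2,\alpha}$ on any interval for any $\alpha>0$.
\end{corollary}

\subsection{Speed of convergence}
Our third result makes \cite[Theorem 1.4]{CRS} quantitative and answers the first part of \cite[Question 8.1]{CRS}. We write $d_H$ for the Hausdorff distance.

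\begin{theorem}\label{thm.rate}
Let $\D\in\calH_\G^n$ and $\psi\in\calH_\G^{++}$. For every large $R$ there is $C>0$ such that, for all large $T$,
\[
d_H\big(\D_\psi(S_R(T)),\J_\psi(\D)\big)\le\frac CT
\quad\text{and}\quad
d_H\big(\bfL_\psi(S^{\ell_\psi}_R(T)),\J_\psi(\D)\big)\le\frac CT .
\]
If $\psi_1,\dots,\psi_n,\psi$ are independent word metrics, then both distances are also at least $1/(CT)$.
\end{theorem}

\subsection{The pressure of a quasimorphism}
Let $\sfA$ be a finite alphabet and $\sfA^*$ the set of finite words in $\sfA$. Let $\calQ$ be the Banach space of \emph{quasimorphisms}, that is, of functions $f:\sfA^*\to\R$ that vanish on the empty word and satisfy
\[
\|f\|:=\max_{a\in\sfA}|f(a)|+\sup_{u,v\in\sfA^*}|f(uv)-f(u)-f(v)|<\infty .
\]
The \emph{pressure} of $f$ is $P(f)=\lim_m\frac1m\log Z_m(f)$, where $Z_m(f)=\sum_{|w|=m}e^{f(w)}$. Following \cite{CCCR}, we view the Manhattan manifold as a level set of $P$. Theorem \ref{thm.C2} then comes from the next result.

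\begin{theorem}\label{thm.pressure}
The pressure $P:\calQ\to\R$ is of class $C^2$ in the sense of Fr\'echet. We have $P''(f)[g,g]=0$ if and only if $g(w)-c|w|$ is bounded on $\sfA^*$ for some $c\in\R$.
\end{theorem}

The second derivative should be an asymptotic variance for the Gibbs measure of $f$, and the difficulty is to show that this variance exists. An argument of Bradley \cite{bradley83} shows that the Gibbs measure is what probabilists call $\psi$-mixing, but it gives no rate of mixing. The classical criteria for linear growth of variances \cite{ibragimov,bradley81} do need a rate: correlations must be summable over dyadic scales. Our main tool, Theorem \ref{thm.scales}, shows that a localized form of this summability holds automatically.

\subsection*{Organization of the paper}
Section \ref{sec.prelim} collects facts about potentials and Gibbs measures, and codes $\G$ by a full shift. In Section \ref{sec.scales} we prove the summability theorem, and in Section \ref{sec.manhattan} we deduce Theorems \ref{thm.pressure} and \ref{thm.C2}. The examples for Theorem \ref{thm.sharp} are constructed in Section \ref{sec.examples}. Theorem \ref{thm.rate} is proved in Section \ref{sec.rate}, and Section \ref{sec.questions} lists two questions.

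\section{Preliminaries}\label{sec.prelim}

We write $a=e^{\pm\delta}b$ to mean $e^{-\delta}b\le a\le e^{\delta}b$. The value of a constant $C$ may change from line to line.

\subsection{Potentials}
Let $|x|=d(o,x)$ and $B_r=\{x\in\G:|x|\le r\}$. A geodesic segment from $a$ to $b$ \emph{represents} the element $a^{-1}b$. By \eqref{eq.norm}, every $\varphi\in\calH_\G$ satisfies
\begin{equation}\label{eq.add}
|\varphi(xy)-\varphi(x)-\varphi(y)|\le\|\varphi\|\,(2+|x|+|y|-|xy|).
\end{equation}
It follows that
\begin{equation}\label{eq.lip}
|\varphi(x)|\le3\|\varphi\|(1+|x|)\quad\text{and}\quad|\varphi(axb)-\varphi(x)|\le5\|\varphi\|(2+|a|+|b|).
\end{equation}
In particular Cauchy sequences converge pointwise, and hence the norm is complete. The following facts are contained in \cite[Lemmas 3.2, 3.4, 3.11, 4.1, 4.3 and Corollaries 3.9, 4.5]{CRS}.

\begin{proposition}\label{prop.facts}
\begin{enumerate}
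\item A potential $\varphi$ is bounded if and only if $\ell_\varphi=0$.
\item A potential $\psi$ lies in $\calH_\G^{++}$ if and only if $\psi(x)\ge c|x|-C$ for some $c,C>0$ and all $x$.
\item A symmetric element of $\calH_\G^{++}$ differs from a metric in $\calD_\G$ by a bounded function.
\item Given finitely many potentials, there is $C$ such that for each $x\in\G$ some $x'\in\G$ satisfies $|\ell_\varphi(x')-\varphi(x)|\le C$ for all of these potentials $\varphi$.
\item If $\ell_\psi(x)>0$ then $\bfL_\psi(x)\in\J_\psi(\D)$.
\end{enumerate}
\end{proposition}

By (1), (2) and \eqref{eq.lip}, the bounded potentials form a closed subspace and $\calH_\G^{++}$ is open. Thus $\calX_n$ is open among symmetric tuples.

\begin{lemma}\label{lem.glue}
For each $k\ge1$ there is $r_k>0$ such that, for all $x_1,\dots,x_k\in\G$, some $y\in\G$ has the following properties.
\begin{enumerate}
\item $|\varphi(y)-\sum_i\varphi(x_i)|\le r_k\|\varphi\|$ for all $\varphi\in\calH_\G$.
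\item Every geodesic from $o$ to $y$ contains $k$ consecutive, possibly trivial, subsegments representing elements $u_1,\dots,u_k$ with $x_i\in B_{r_k}u_iB_{r_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is $c>0$ such that for all $x,x'\in\G$ some $a\in B_c$ satisfies $|xax'|\ge|x|+|x'|-c$; see \cite{AL} or \cite[Lemma 4.3]{CRS}. Put $y_1=x_1$, define $y_{j+1}=y_ja_jx_{j+1}$ with $a_j$ chosen in this way, and let $y=y_k$. Then (1) follows from \eqref{eq.add} and \eqref{eq.lip}.

Let $t_j=\min\{|y|,\sum_{i\le j}|x_i|\}$. We have $|y_j|=t_j+O_k(1)$ and $d(y_j,y)=|y|-t_j+O_k(1)$. By hyperbolicity, $y_j$ is within $O_k(1)$ of the point at time $t_j$ on any geodesic from $o$ to $y$. This gives (2).
\end{proof}

\subsection{Gibbs measures}
For $f\in\calQ$ we have $|f(w)|\le\|f\||w|$. Since $\log Z_m(f)$ is additive up to an error $\|f\|$, we also have
\begin{equation}\label{eq.Z}
|\log Z_m(f)-mP(f)|\le\|f\|\qquad(m\ge0).
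\end{equation}
The function $P$ is convex and $1$-Lipschitz. If $\mu$ is a shift-invariant probability measure on $\sfA^\Z$, we write $\mu(w)$ for the measure of the cylinder of $w$, and
\[
\mu(x*_Ny)=\sum_{|z|=N}\mu(xzy).
\]

We recall the construction of Gibbs measures; see \cite{barreira,mummert,CRH}. Consider the probability $e^f/Z_m(f)$ on $\sfA^m$. By \eqref{eq.Z}, a word $w$ occurs at any given position with probability $e^{\pm5\|f\|}e^{f(w)-|w|P(f)}$. Averaging over positions and passing to a limit gives a shift-invariant measure $\mu_f$ with
\begin{equation}\label{eq.gibbs}
\mu_f(w)=e^{\pm5\|f\|}e^{f(w)-|w|P(f)},\qquad\mu_f(uv)=e^{\pm16\|f\|}\mu_f(u)\mu_f(v).
\end{equation}
Let $\tau$ be the shift. The second estimate gives $\liminf_m\mu_f(E\cap\tau^{-m}F)\ge c\,\mu_f(E)\mu_f(F)$ with $c>0$, first for finite unions of cylinders and then for all Borel sets. So $\mu_f$ is ergodic, and by the same argument so is $\mu_f\times\mu_f$. By ergodicity, $\mu_f$ is the only invariant probability measure for which $\log\mu(w)-f(w)+|w|P(f)$ is bounded.

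The next lemma is a case of Bradley's theorem \cite{bradley83}. We include a proof.

\begin{lemma}\label{lem.bradley}
Let $\mu=\mu_f$. Then $\mu(x*_Ny)/(\mu(x)\mu(y))\to1$ as $N\to\infty$, uniformly in $x,y\in\sfA^*$.
\end{lemma}

\begin{proof}
Let $\kappa_-$ and $\kappa_+$ be the infimum and supremum of $\mu(uv)/(\mu(u)\mu(v))$ over all words. Both lie in $(0,\infty)$. Fix $u$ and $v$. If $i+|uv|+j=N$, then summing over the unspecified letters gives
\[
\kappa_-\,\mu(x*_iu)\mu(v*_jy)\le\mu(x*_iuv*_jy)\le\kappa_+\,\mu(x*_iu)\mu(v*_jy).
\]
We average this over $i$.

The average of the middle term is $\mu(x*_Ny)$ times the mean frequency of $uv$ in a word $z\in\sfA^N$ with law $\mu(xzy)/\mu(x*_Ny)$. By \eqref{eq.gibbs} this law has uniformly bounded density with respect to $\mu$. By the mean ergodic theorem, the average is therefore $\mu(x*_Ny)(\mu(uv)+o(1))$, uniformly in $x$ and $y$.

Likewise, the law $\mu(xz)\mu(z'y)/(\mu(x)\mu(y))$ on pairs $z,z'\in\sfA^N$ has uniformly bounded density with respect to the ergodic measure $\mu\times\mu$. So the average of $\mu(x*_iu)\mu(v*_jy)$ is $\mu(x)\mu(y)(\mu(u)\mu(v)+o(1))$. Hence
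\[
\kappa_--o(1)\le\frac{\mu(x*_Ny)}{\mu(x)\mu(y)}\cdot\frac{\mu(uv)}{\mu(u)\mu(v)}\le\kappa_++o(1).
\]
Now choose $u,v$ so that the second factor is close to $\kappa_+$, and then so that it is close to $\kappa_-$.
\end{proof}

Mixing at $f$ controls the Gibbs measures near $f$, on cylinders of all lengths at once.

\begin{lemma}\label{lem.cont}
Given $f\in\calQ$ and $\delta>0$, there are $r>0$ and $N_0\ge1$ such that the following hold whenever $\|g\|<r$.
\begin{enumerate}
\item $\mu_{f+g}(w)=e^{\pm\delta}\mu_f(w)e^{g(w)-|w|(P(f+g)-P(f))}$ for all words $w$.
\item $\mu_{f+g}(x*_Ny)=e^{\pm\delta}\mu_{f+g}(x)\mu_{f+g}(y)$ for all words $x,y$ and all $N\ge N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting $(P(f+g)-P(f))|w|$ from $g(w)$ at most doubles $\|g\|$ and does not change $\mu_{f+g}$. So we may assume that $P(f+g)=P(f)$. Let $\ep=\delta/32$. By Lemma \ref{lem.bradley}, choose $N_0$ with $\mu_f(x*_{N_0}y)=e^{\pm\ep}\mu_f(x)\mu_f(y)$ for all $x,y$. Suppose that $(N_0+2)\|g\|\le\ep$. Then $\nu(w)=\mu_f(w)e^{g(w)}$ satisfies
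\begin{equation}\label{eq.nu}
\sum_{|z|=N_0}\nu(xzy)=e^{\pm2\ep}\nu(x)\nu(y).
\end{equation}
The sums $\Sigma_m=\sum_{|w|=m}\nu(w)$ thus satisfy $\Sigma_{km+(k-1)N_0}=e^{\pm2k\ep}\Sigma_m^k$. Since $\frac1m\log\Sigma_m\to P(f+g)-P(f)=0$, letting $k\to\infty$ gives $\Sigma_m=e^{\pm2\ep}$ for all $m$.

Consider the probability $\nu/\Sigma_m$ on $\sfA^m$, and a position for $w$ that leaves at least $N_0$ letters on each side. Two applications of \eqref{eq.nu} show that $w$ occurs there with probability $e^{\pm10\ep}\nu(w)$. Averaging over positions and passing to a limit gives an invariant measure with the same estimate, and by uniqueness this measure is $\mu_{f+g}$. This proves (1). Combined with \eqref{eq.nu} it proves (2) for $N=N_0$. Larger gaps follow by summing over extensions of $x$.
\end{proof}

\subsection{Coding by a full shift}
The next proposition repackages the Cannon coding. The fact that a single component of this coding sees the whole group is known; compare \cite{GMM,CCCR}.

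\begin{proposition}\label{prop.coding}
There are a finite alphabet $\sfA$, integers $p,r\ge1$, a quasimorphism $f_*\in\calQ$ and a map $\pi$ from non-empty words to $\G$ with the following properties.
\begin{enumerate}
\item For each word $w_1\cdots w_m$ there is a geodesic $\gamma$ of length $p(m-1)$ starting at $o$ such that $\pi(w_i\cdots w_j)=\gamma(p(i-1))^{-1}\gamma(p(j-1))$ for all $i\le j$.
\item Every element of $\G$ lies in $B_r\pi(w)B_r$ for some word $w$.
\item The formula $\wt\varphi=\varphi\circ\pi$ defines a bounded linear map $\calH_\G\to\calQ$.
\item The number $\theta_{\D/\psi}(\vv)$ is the unique $s$ with $P(f_*-\langle\vv,\wt\D\rangle-s\wt\psi)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Cannon \cite{cannon}, there is a finite directed graph with edges labelled by $S$ such that the paths from an initial vertex spell geodesic words, exactly one for each element of $\G$. We may assume that every vertex can be reached from the initial one. Then all paths spell geodesic words, and each element is spelled by at most one path from each vertex.

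Let $\calC_1,\dots,\calC_q$ be the strongly connected components, including those without edges. Let $\G_i$ be the set of elements spelled by paths in $\calC_i$, and put $r=r_{q^2}$. We claim that $\G=B_r\G_iB_r$ for some $i$. Otherwise, choose $x_i\notin B_r\G_iB_r$ for each $i$, and apply Lemma \ref{lem.glue} to the list $x_1,\dots,x_q$ repeated $q$ times. The path that spells $y$ changes component at most $q-1$ times. So the subsegments corresponding to one copy of the list lie in a single component $\calC_i$, which contradicts the choice of $x_i$.

Fix a component $\calC$ as in the claim. It has edges, because $\G$ is infinite. Let $V$ be one of its cyclic classes. Choose a multiple $p$ of the period such that any $a,b\in V$ are joined by $n_{ab}\ge1$ paths of length $p$, and index these paths by $\Z/n_{ab}\Z$. Let $L$ be a common multiple of the $n_{ab}$ and put $\sfA=V\times\Z/L\Z$. A word $w=(a_1,t_1)\cdots(a_m,t_m)$ determines a path through $a_1,\dots,a_m$, whose $i$th piece has index $t_i$ modulo $n_{a_ia_{i+1}}$. Let $\pi(w)$ be the element spelled by this path, and put
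\[
f_*(w)=\sum_{i<m}\log(n_{a_ia_{i+1}}/L).
\]
Property (1) is clear, and (3) follows from (1), \eqref{eq.add} and \eqref{eq.lip}. Every path in $\calC$ of length at least $2p$ comes from a word once at most $p$ edges are removed from each end. So (2) holds after increasing $r$.

The sum of $e^{f_*(w)}$ over the words that determine a given path equals $L$. By (2) and \eqref{eq.lip}, for $\varphi\in\calH_\G$ the series $\sum_xe^{-\varphi(x)}$ therefore converges if and only if $\sum_mZ_m(f_*-\wt\varphi)$ does. By \eqref{eq.Z} this means that $P(f_*-\wt\varphi)<0$. Finally, Proposition \ref{prop.facts}(2) and \eqref{eq.lip} give
\begin{equation}\label{eq.slope}
C^{-1}s\le P(f)-P(f-s\wt\psi)\le Cs\qquad(f\in\calQ,\ s\ge0),
\end{equation}
where $C$ is locally uniform in $\psi\in\calH_\G^{++}$. This proves (4).
\end{proof}

Since $P$ is Lipschitz, \eqref{eq.slope} also shows that $\theta_{\D/\psi}(\vv)$ is jointly continuous in $(\D,\psi,\vv)$.

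\section{Dependence across scales}\label{sec.scales}

In this section $(Y_i)_{i\in\Z}$ is a stationary process with a finite state space, in which every finite pattern has positive probability. Intervals are intervals of integers, and all constants $C$ are absolute. For a finite set $I\subset\Z$ let $p_I$ be the law of $Y_I=(Y_i)_{i\in I}$. For disjoint finite sets $I,J$ put
\[
h_{I,J}(x,y)=\frac{p_{I\cup J}(x,y)}{p_I(x)p_J(y)},\qquad\chi(I,J)=\|h_{I,J}-1\|_{L^2(p_I\otimes p_J)} .
\]
If $F$ and $G$ are centered functions of $Y_I$ and $Y_J$ respectively, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.cov}
|\E FG|\le\chi(I,J)\|F\|_2\|G\|_2 .
\end{equation}
We assume throughout that, for some $0<\eta\le1/100$,
\begin{equation}\label{eq.M}\tag{$M_\eta$}
|h_{I,J}-1|\le\eta\quad\text{whenever }\min J-\max I>1 .
\end{equation}
For integers $m,a\ge1$, let $\chi(m,a)$ be the maximum of $\chi(I,J)$ over all $I,J\subset[1,m]$ with $\min J-\max I>a$. We set it equal to $0$ if there is no such pair. Clearly $\chi(m,a)\le\eta$. The main result of this section is that a comparable bound holds for the sum over all scales.

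\begin{theorem}\label{thm.scales}
There are absolute constants $\eta_0,C>0$ such that, if \eqref{eq.M} holds with $\eta\le\eta_0$, then
\[
\sum_{k\ge0}\chi(2^{k+j},2^k)\le C(j+1)\eta\qquad\text{for all }j\ge0 .
\]
\end{theorem}

The idea is that dependence at different scales can be accumulated at one well-chosen site, where \eqref{eq.M} limits its total size. This is a quantitative form of the argument for Lemma \ref{lem.bradley}. Bounding fluctuations by the increments of a bounded monotone quantity is an idea used by Dekking and Host \cite{DH} for branching random walks.

\subsection{Preliminary results}

\begin{lemma}\label{lem.bessel}
Let $U_1,\dots,U_N$ be intervals, any two of which are separated by at least one site, and put $\ep^2=N^{-1}+\eta$.
\begin{enumerate}
\item If $F_j$ is a centered function of $Y_{U_j}$, then $\|\sum_jF_j\|_2^2\le N\ep^2\sum_j\|F_j\|_2^2$.
\item If $F\in L^2$ is centered, then $\frac1N\sum_j\|\E[F\mid Y_{U_j}]\|_2\le\ep\|F\|_2$.
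\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq.cov}, $\|\sum F_j\|_2^2\le\sum\|F_j\|_2^2+\eta(\sum\|F_j\|_2)^2$, which gives (1). For (2) take $F_j=\E[F\mid Y_{U_j}]$. Then $\sum\|F_j\|_2^2=\E[F\sum F_j]$, so (1) gives $\sum\|F_j\|_2^2\le N\ep^2\|F\|_2^2$. Now apply Cauchy--Schwarz.
\end{proof}

Let $\E^i$ denote expectation for the process \emph{cut at $i$}, in which $(Y_j)_{j<i}$ and $(Y_j)_{j>i}$ are independent and have their original laws. By \eqref{eq.M},
\begin{equation}\label{eq.cut}
(1-\eta)\E^iF\le\E F\le(1+\eta)\E^iF
\end{equation}
for every function $F\ge0$ of finitely many coordinates other than $Y_i$.

\begin{definition}
A \emph{weight} on an interval $U$ is a family $\zeta=(\zeta_i)_{i\in U}$, where $\zeta_i$ is a non-negative function of $Y_{U\setminus\{i\}}$. We put
\[
\bar\zeta=\sum_{i\in U}\zeta_i,\qquad\calE(\zeta)=\sum_{i\in U}\E^i\zeta_i .
\]
The weight is \emph{admissible} if $\E\bar\zeta=1$ and $\|\bar\zeta\|_2\le3$. Let $r^+(m)$ and $r^-(m)$ be the supremum and infimum of $\calE(\zeta)$ over admissible weights on $[1,m]$, and let $\rho(m)=r^+(m)-r^-(m)$.
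\end{definition}

Weights can be extended by zero, so $r^+$ is non-decreasing and $r^-$ is non-increasing. By \eqref{eq.cut}, both take values in $[(1+\eta)^{-1},(1-\eta)^{-1}]$. Thus $\rho$ is non-decreasing and $0\le\rho\le3\eta$.

\begin{proposition}\label{prop.step}
There are an absolute integer $b\ge1$ and an absolute constant $\eta_0>0$ such that, if $\eta\le\eta_0$, $m\ge l\ge1$ and $a=2^{b+1}l$, then
\[
\chi(m,4a)\le12\big(\rho(m)-\rho(l)\big)+\tfrac12\chi(m,a).
\]
\end{proposition}

\begin{proof}
Put $N=2^b$, $\ep^2=N^{-1}+\eta$ and $\chi'=\chi(m,a)$. We choose $b$ and $\eta_0$ at the end, and for now assume only that $\ep\le1/10$. The constants below do not depend on $b$.

Fix $I,J\subset[1,m]$ with $\min J-\max I>4a$. Choose an interval $U$ of length $a$ between them, separated from each by at least $a$ sites. Inside $U$ choose intervals $U_1,\dots,U_N$ of length $l$, separated from one another by at least one site. We write $\E_\otimes$ and $\|\cdot\|_\otimes$ for the expectation and the $L^2$ norm with respect to $p_I\otimes p_J$.

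Let $\zeta$ be an admissible weight on $[1,l]$, and let $\zeta^j$ be its translate to $U_j$. The function $M=\frac1N\sum_j\bar\zeta^j$ of $Y_U$ has mean $1$, and $\|M-1\|_2\le3\ep$ by Lemma \ref{lem.bessel}(1). Let $\phi\ge1$ be a function of $(Y_I,Y_J)$ with $\|\phi\|_\otimes\le2$. Define a weight $\xi$ on $[1,m]$ by
\[
\xi_i=\tfrac1N\,\phi\,\zeta^j_i\quad\text{for }i\in U_j,
\]
and $\xi_i=0$ at all other sites. Then $\bar\xi=\phi M$, so $\E\bar\xi\ge1$.

The law of $(Y_I,Y_U,Y_J)$ has density $H=h_{I,U}\,h_{I\cup U,J}\le(1+\eta)^2$ with respect to $p_I\otimes p_U\otimes p_J$. Hence $\|\bar\xi\|_2\le2(1+\eta)(1+3\ep)\le3$. It follows that $\xi/\E\bar\xi$ is admissible, and so
\begin{equation}\label{eq.adm}
r^-(m)\,\E\bar\xi\le\calE(\xi)\le r^+(m)\,\E\bar\xi .
\end{equation}

\smallskip
\textbf{Claim 1.} $|\E\bar\xi-\E\phi|\le C\ep\chi'$.

We have $H-1=h_{I,U}(h_{I\cup U,J}-1)+(h_{I,U}-1)$, and both $\chi(I\cup U,J)$ and $\chi(I,U)$ are at most $\chi'$. So $H-1$ has norm at most $3\chi'$ in $L^2(p_I\otimes p_U\otimes p_J)$. For this product measure, $\phi(M-1)$ has mean zero and norm at most $6\ep$. Therefore $|\E[\phi(M-1)]|\le18\ep\chi'$.

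\smallskip
\textbf{Claim 2.} $|\calE(\xi)-\calE(\zeta)\,\E_\otimes\phi|\le C\ep\chi'$.

Fix values $x$ of $Y_I$ and $y$ of $Y_J$, and put $F_x=h_{I,U}(x,Y_U)$ and $G_y=h_{U,J}(Y_U,y)$. These variables have mean $1$ and take values in $[1-\eta,1+\eta]$. For $i\in U_j$ put
\[
\alpha_i=\E[F_x\mid Y_{U_j\cap(-\infty,i)}],\qquad\beta_i=\E[G_y\mid Y_{U_j\cap(i,\infty)}].
\]
Thus $\alpha_i$ is the density of the law of $Y_{U_j\cap(-\infty,i)}$ given $Y_I=x$ with respect to its unconditional law, and similarly for $\beta_i$. By the definition of $\E^i$,
\begin{equation}\label{eq.Exi}
\calE(\xi)=\sum_{x,y}p_I(x)p_J(y)\phi(x,y)\,\frac1N\sum_{j=1}^N\sum_{i\in U_j}\E^i[\zeta^j_i\alpha_i\beta_i].
\end{equation}
If $\alpha_i\beta_i$ is replaced by $1$, the right side becomes $\calE(\zeta)\E_\otimes\phi$ by stationarity.

We now estimate the error. As $i$ increases through $U_j$, the variables $\alpha_i-1$ form a martingale closed by $\E[F_x-1\mid Y_{U_j}]$. The corresponding statement holds for $\beta_i-1$ as $i$ decreases. Using \eqref{eq.cut}, the bound $\|\bar\zeta^j\|_2\le3$ and Doob's $L^2$ inequality, we get
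\begin{align*}
\sum_{i\in U_j}\E^i\big[\zeta^j_i\,|\alpha_i\beta_i-1|\big]
&\le C\,\E\Big[\bar\zeta^j\max_{i\in U_j}\big(|\alpha_i-1|+|\beta_i-1|\big)\Big]\\
&\le C\big(\|\E[F_x-1\mid Y_{U_j}]\|_2+\|\E[G_y-1\mid Y_{U_j}]\|_2\big).
\end{align*}
By Lemma \ref{lem.bessel}(2), the average over $j$ is at most $C\ep(\|F_x-1\|_2+\|G_y-1\|_2)$. As a function of $(x,y)$, this has $\|\cdot\|_\otimes$-norm at most $C\ep(\chi(I,U)+\chi(U,J))\le2C\ep\chi'$. The claim follows from \eqref{eq.Exi} and Cauchy--Schwarz.

\smallskip
Insert both claims in \eqref{eq.adm} and optimize over $\zeta$. This gives
\[
r^+(l)\E_\otimes\phi\le r^+(m)\E\phi+C\ep\chi',\qquad r^-(l)\E_\otimes\phi\ge r^-(m)\E\phi-C\ep\chi' .
\]
Since $r^\pm(l)\ge1/2$ and $\E\phi\le3$, we deduce that
\[
|\E\phi-\E_\otimes\phi|\le6\big(\rho(m)-\rho(l)\big)+C\ep\chi' .
\]
Let $u$ be the positive or the negative part of $h_{I,J}-1$. If $u\ne0$, take $\phi=1+u/\|u\|_\otimes$. The left side is then $|\E_\otimes[\phi(h_{I,J}-1)]|=\|u\|_\otimes$. Adding the bounds for the two parts gives
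\[
\chi(I,J)\le12\big(\rho(m)-\rho(l)\big)+C\ep\chi' .
\]
Finally, choose $b$ and $\eta_0$ so that $\ep\le1/10$ and $C\ep\le1/2$.
\end{proof}

\subsection{Summability and variances}

\begin{proof}[Proof of Theorem \ref{thm.scales}]
Fix $K$ and put $A(j)=\sum_{k=0}^K\chi(2^{k+j},2^k)$. The terms with $k<b+3$ are at most $\eta$. For the other terms, Proposition \ref{prop.step} gives
\[
\chi(2^{k+j},2^k)\le12\big(\rho(2^{k+j})-\rho(2^{k-b-3})\big)+\tfrac12\chi(2^{k+j},2^{k-2}).
\]
Since $\rho$ is non-decreasing with values in $[0,3\eta]$, the differences of $\rho$ add up to at most $3(j+b+3)\eta$. Hence
\[
A(j)\le C(j+1)\eta+\tfrac12A(j+2).
\]
As $A(j)\le(K+1)\eta$ for all $j$, iteration gives $A(j)\le C\eta\sum_{i\ge0}2^{-i}(j+2i+1)$. This bound does not depend on $K$.
\end{proof}

\begin{proposition}\label{prop.variance}
After decreasing the absolute constant $\eta_0$, the following holds when $\eta\le\eta_0$. Let $g$ be a quasimorphism on words in the state space with $\|g\|\le1$, and define $s_k\ge0$ by $s_k^2=2^{-k}\Var g(Y_1\cdots Y_{2^k})$. Then $s_k\le C$, the sequence $s_k$ converges, and
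\begin{equation}\label{eq.tail}
|s_{k'}-s_k|\le C\eta\,s_k+C(k+1)2^{-k/2}\qquad(k'\ge k\ge0).
\end{equation}
The limit is zero if and only if $g(w)-c|w|$ is bounded for some $c\in\R$.
\end{proposition}

\begin{proof}
For an interval $I$ put $S_I=g(Y_I)-\E g(Y_I)$. Then $|S_{\{i\}}|\le2$, and $|S_{I\cup J}-S_I-S_J|\le2$ for adjacent intervals. Let $\sigma_k=\|S_{[1,2^k]}\|_2=2^{k/2}s_k$.

\smallskip
\textbf{Convergence.} The variables $S_{[1,2m]}$ and $S_{[1,m]}+S_{[m+2,2m+1]}$ differ by at most $10$. By \eqref{eq.cov}, $\sigma_{k+1}\ge\sqrt{2-2\eta}\,\sigma_k-10\ge\frac43\sigma_k-10$. Therefore
\begin{equation}\label{eq.grow}
\sigma_{k+1}-30\ge\tfrac43(\sigma_k-30),\quad\text{and so}\quad\sigma_l\le(\tfrac34)^{k-l}\sigma_k+30\quad(l\le k).
\end{equation}
Let $I=(-2^k,0]$ and $J=(0,2^k]$. Split $J$ into $\{1\}$ and the intervals $(2^l,2^{l+1}]$ with $0\le l<k$. By \eqref{eq.cov} and \eqref{eq.grow},
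\[
|\E S_IS_J|\le\sigma_k\Big(2k+2+\sum_{l<k}\chi(2^{k+1},2^l)\sigma_l\Big)\le b_k\sigma_k^2+C(k+1)\sigma_k,
\]
where $b_k=\sum_{l<k}(\frac34)^{k-l}\chi(2^{k+1},2^l)$. Theorem \ref{thm.scales} gives
\[
\sum_kb_k\le C\eta\sum_{j\ge1}(\tfrac34)^j(j+2)\le C\eta,
\]
and we take $\eta_0$ so small that this is at most $1/2$. Now $\|S_I+S_J\|_2^2=2\sigma_k^2+2\E S_IS_J$, and $\|S_I+S_J\|_2$ is within $2$ of $\sigma_{k+1}$. It follows that
\begin{equation}\label{eq.rec}
|s_{k+1}-s_k|\le b_ks_k+C(k+1)2^{-k/2}.
\end{equation}
Summing \eqref{eq.rec} shows first that $\max_{k\le j\le k'}s_j\le2s_k+C(k+1)2^{-k/2}$, and then that \eqref{eq.tail} holds. Since $s_0\le2$, the sequence is bounded by an absolute constant. By \eqref{eq.rec} it converges.

\smallskip
\textbf{Degenerate limits.} If $g(w)-c|w|$ is bounded, the limit is clearly zero. Conversely, assume that the limit is zero. If some $\sigma_k$ exceeded $30$, then $\sigma_k$ would grow exponentially by \eqref{eq.grow}. The bounds $|s_{k+1}/s_k-1|\le b_k+C(k+1)/\sigma_k$ would then be summable for large $k$, and the limit would be positive. So $\sigma_k\le30$ for all $k$.

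Given $m$, choose $k$ with $2^k>m+1$. By \eqref{eq.cov},
\[
\sqrt{1-\eta}\,\|S_{[1,m]}\|_2\le\|S_{[1,m]}+S_{[m+2,2^k]}\|_2\le36 .
\]
The sequence $\E g(Y_{[1,m]})$ is additive up to an error $1$, so it stays within $1$ of $cm$ for some $c$ with $|c|\le1$. Hence $\bar g(w)=g(w)-c|w|$ satisfies $\|\bar g(Y_I)\|_2\le C$ for all intervals $I$.

Fix a word $w$ of length $l$. For $2\le i\le m-l-2$, let $E_i$ be the event $Y_{(i,i+l]}=w$, and let $T=\sum_i\mathbf 1_{E_i}$. On $E_i$ we have
\[
|\bar g(w)|\le|\bar g(Y_{[1,m]})|+|\bar g(Y_{[1,i-1]})|+|\bar g(Y_{[i+l+2,m]})|+C .
\]
By \eqref{eq.M}, the second and third terms have conditional expectation at most $C$ given $E_i$. Integrating over $E_i$ and summing over $i$ gives $|\bar g(w)|\,\E T\le C\|T\|_2+C\,\E T$. By \eqref{eq.M} again, $\E T^2\le(1+\eta)(\E T)^2+(2l+1)\E T$. Since $\E T\to\infty$ as $m\to\infty$, we conclude that $|\bar g(w)|\le C$.
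\end{proof}

\section{Manhattan manifolds}\label{sec.manhattan}

\subsection{Differentiability of the pressure}
For $f,g\in\calQ$, let $s_k(f,g)$ be $2^{-k/2}$ times the standard deviation of $g$ on $\sfA^{2^k}$ with respect to $\mu_f$.

\begin{lemma}\label{lem.unif}
Fix $f\in\calQ$.
\begin{enumerate}
\item There is $C_f$ such that $s_k(f',g)\le C_f\|g\|$ for all $k$, all $g$ and all $f'$ in a neighborhood of $f$.
\item The limit $q_f(g)=\lim_ks_k(f,g)^2$ exists and is a bounded quadratic form. It vanishes at $g$ if and only if $g(w)-c|w|$ is bounded for some $c$.
\item For each $\delta>0$ there are $k_0$ and a neighborhood of $f$ such that $|s_k(f',g)^2-q_f(g)|\le\delta\|g\|^2$ for all $f'$ in this neighborhood, all $k\ge k_0$ and all $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\|g\|\le1$. Let $\eta\le\eta_0$. By Lemma \ref{lem.cont}(2), there is a power of two $N$ such that, for all $f'$ near $f$, the process of consecutive blocks of length $N$ under $\mu_{f'}$ satisfies \eqref{eq.M}. On words in the alphabet $\sfA^N$, the quasimorphism $g/(2N)$ has norm at most $1$. So Proposition \ref{prop.variance} applies. With $\eta=\eta_0$ it gives (1) and (2).

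For general $\eta$, rescaling \eqref{eq.tail} and using (1) gives
\[
|s_k(f',g)-s_{k_0}(f',g)|\le C\,C_f\,\eta+C_N(k_0+1)2^{-k_0/2}\qquad(k\ge k_0\ge\log_2N)
\]
for $f'$ near $f$. Here $C$ is absolute and $C_N$ depends only on $N$. We make the right side small by choosing first $\eta$ and then $k_0$. By Lemma \ref{lem.cont}(1), $s_{k_0}(f',g)\to s_{k_0}(f,g)$ as $f'\to f$, uniformly for $\|g\|\le1$. Applying the displayed bound at both $f'$ and $f$ now proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pressure}]
Fix $f\in\calQ$ and consider the smooth functions
\[
P_k(u)=2^{-k}\log\sum_{|w|=2^k}\mu_f(w)e^{u(w)}\qquad(u\in\calQ).
\]
By \eqref{eq.Z} and \eqref{eq.gibbs}, they converge to $P(f+u)-P(f)$ uniformly on bounded sets. The second derivative $P_k''(u)[g,g]$ is $2^{-k}$ times the variance of $g$ for the probability on $\sfA^{2^k}$ proportional to $\mu_fe^u$.

By Lemma \ref{lem.cont}(1), the ratio of this probability to $\mu_{f+u}$ tends to $1$ as $u\to0$, uniformly in $k$ and in the word. Since $\Var g=\min_c\E(g-c)^2$, the two variances also agree up to a factor that tends to $1$ uniformly. We combine this with Lemma \ref{lem.unif}. For every $\delta>0$, we obtain $r>0$ and $k_0$ such that
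\begin{equation}\label{eq.hess}
|P_k''(u)[g,g]-q_f(g)|\le\delta\|g\|^2\qquad(\|u\|<2r,\ k\ge k_0,\ g\in\calQ).
\end{equation}

For $k,k'\ge k_0$, $\|u\|<r$ and $0<t<r$, Taylor's formula and \eqref{eq.hess} give
\[
\|P_k'(u)-P_{k'}'(u)\|\le\frac2t\sup_{\|u'\|<2r}|P_k(u')-P_{k'}(u')|+\delta t .
\]
So the derivatives $P_k'$ are uniformly Cauchy on the ball of radius $r$. Hence $P$ is $C^1$ near $f$, and $P_k'(u)\to P'(f+u)$.

Let $q_f(\cdot,\cdot)$ be the symmetric bilinear form of $q_f$. Polarizing \eqref{eq.hess}, integrating along a segment and letting $k\to\infty$, we get
\[
\|P'(f+u)-P'(f+u')-q_f(u-u',\cdot)\|\le2\delta\|u-u'\|\qquad(\|u\|,\|u'\|<r).
\]
Taking $u'=0$ shows that $P''(f)$ exists and equals $q_f$. This holds for every $f$, so the same inequality gives $\|P''(f+u)-P''(f)\|\le2\delta$ for $\|u\|<r$. Thus $P$ is $C^2$. The last assertion of the theorem is Lemma \ref{lem.unif}(2).
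\end{proof}

The proof shows that $P'(f)=\lim_kP_k'(0)$. Since the mean of $g$ on $\sfA^m$ is almost additive in $m$, it follows that
\begin{equation}\label{eq.mean}
\Big|\sum_{|w|=m}\mu_f(w)g(w)-mP'(f)[g]\Big|\le\|g\|\qquad(m\ge1).
\end{equation}

\subsection{The Hessian}
We now use the coding of Proposition \ref{prop.coding}. Put $\theta=\theta_{\D/\psi}$ and
\[
f_\vv=f_*-\langle\vv,\wt\D\rangle-\theta(\vv)\wt\psi,\qquad\bfX_\vv=\D+\psi\,\nabla\theta(\vv)\in\calH_\G^n .
\]

\begin{proof}[Proof of Theorem \ref{thm.C2}]
By Theorem \ref{thm.pressure}, the function $(\vv,s)\mapsto P(f_*-\langle\vv,\wt\D\rangle-s\wt\psi)$ is $C^2$. Its derivative in $s$ is negative by \eqref{eq.slope}. The implicit function theorem shows that $\theta$ is $C^2$. Differentiating the identity $P(f_\vv)=0$ once and twice in a direction $\vw$ gives
\begin{equation}\label{eq.derivs}
P'(f_\vv)\big[\langle\vw,\wt\bfX_\vv\rangle\big]=0,\qquad
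\nabla^2\theta(\vv)[\vw,\vw]=\frac{q_{f_\vv}\big(\langle\vw,\wt\bfX_\vv\rangle\big)}{P'(f_\vv)[\wt\psi]} .
\end{equation}
The denominator is positive, so the Hessian is positive semidefinite.

Suppose that $\nabla^2\theta(\vv)[\vw,\vw]=0$. Then $\langle\vw,\wt\bfX_\vv(w)\rangle-c|w|$ is bounded for some $c$, and $c=0$ by \eqref{eq.mean} and \eqref{eq.derivs}. By Proposition \ref{prop.coding}(2) and \eqref{eq.lip}, the potential $\langle\vw,\D\rangle+\langle\vw,\nabla\theta(\vv)\rangle\psi$ is bounded on $\G$. If the tuple is independent, this forces $\vw=\mathbf 0$.

In the independent case, $-\nabla\theta$ is a homeomorphism onto $\Int(\J_\psi(\D))$ by \cite[Theorem 1.12]{CRS}. It is $C^1$ with invertible derivative, so it is a diffeomorphism.
\end{proof}

\begin{remark}
The passage from a strongly connected graph to a full shift in Proposition \ref{prop.coding} does not use the group. The pressure of quasimorphisms is therefore $C^2$ on every mixing subshift of finite type, and so are the pressure functions studied in \cite{CCCR}.
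\end{remark}

\section{Examples with no further regularity}\label{sec.examples}

In this section we prove Theorem \ref{thm.sharp}. We construct perturbations of size $\ep$ that add to $\theta$ bumps of height about $\ep/m$ and width about $m^{-1/2}$, where $m$ is arbitrarily large.

\subsection{Counting potentials}
We use a version of the counting functions of Epstein and Fujiwara \cite{EF}. Let $L\ge2$, and let $W=W^{-1}$ be a set of elements of length $L$. Let $d_W$ be the left-invariant path metric on $\G$ in which a step in $S$ costs $1$ and a step in $W$ costs $L-1$. Put $c_W=d-d_W$.

\begin{lemma}\label{lem.count}
There is $C_0$, depending only on $\G$ and $S$, such that the following hold.
\begin{enumerate}
\item The function $c_W$ is a symmetric potential with $\|c_W\|\le C_0$ and $0\le c_W(x)\le|x|/L$.
\item If a geodesic from $o$ to $x$ contains $k$ non-overlapping subsegments that represent elements of $W$, then $c_W(x)\ge k$.
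\item If $c_W(x)>0$, then every geodesic from $o$ to $x$ has a subsegment that represents an element of $B_{C_0}WB_{C_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (2) and the bounds $(1-1/L)d\le d_W\le d$ are immediate. Take a cheapest chain from $x$ to $y$, and fill in each $W$-step with a geodesic. The cost of the chain is the length of the resulting path minus the number of $W$-steps. Replacing a subpath of length $t$ from $a$ to $b$ by a geodesic destroys at most $t/L+2$ of these steps. By minimality, $d(a,b)\ge t/2-2$. By the Morse lemma, the path is within a uniform Hausdorff distance of every geodesic from $x$ to $y$. Since $W$ is symmetric, this proves (3).

It also shows that every $w\in\G$ is within $(x|y)^d_w+C$ of a vertex $z$ of the path. We have $d_W(x,z)+d_W(z,y)\le d_W(x,y)+1$ and $d_W\le d$. Hence $0\le(x|y)^{d_W}_w\le(x|y)^d_w+C+1$, which bounds $\|d_W\|$ and completes the proof of (1).
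\end{proof}

\subsection{Perturbing the Manhattan manifold}
Let $\ve$ be the first coordinate vector of $\R^n$. For $F:\R^n\to\R$ put
\[
\Delta_tF(\vv)=F(\vv+3t\ve)-3F(\vv+2t\ve)+3F(\vv+t\ve)-F(\vv).
\]
This is a difference of two second differences. So if $F$ is $C^2$, then
\begin{equation}\label{eq.third}
\Delta_tF(\vv)=t^2\big(\partial_1^2F(\vv')-\partial_1^2F(\vv'')\big)\quad\text{for some }\vv',\vv''\in[\vv,\vv+3t\ve].
\end{equation}

\begin{proposition}\label{prop.bumps}
Let $(\D,\psi)\in\calX_n$ and let $K\subset\R^n$ be a closed ball. There are $c,C>0$ with the following property. For every sufficiently small $\ep>0$, there are arbitrarily small $t>0$ for which some tuple $(\wh\D,\wh\psi)\in\calX_n$ within $C\ep$ of $(\D,\psi)$ satisfies
\[
|\Delta_t\theta_{\wh\D/\wh\psi}(\vu)|\ge c\,\ep t^2\qquad\text{for all }\vu\in K\cap4t\Z^n .
\]
\end{proposition}

\begin{proof}
We keep the notation $\theta$, $f_\vv$, $\bfX_\vv$ and write $\mu_\vv=\mu_{f_\vv}$. Let $K'$ be the closed $1$-neighborhood of $K$. The constants $C$ depend only on the tuple, the coding and $K$.

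\smallskip
\textbf{Step 1: fluctuations.} For $\vv\in K'$, $M\ge1$ and $\lambda>0$, we claim that
\begin{equation}\label{eq.max}
\mu_\vv\big\{w\in\sfA^M:\|\wt\bfX_\vv(w')\|\ge\lambda\sqrt M\text{ for some subword }w'\text{ of }w\big\}\le C\lambda^{-2}.
\end{equation}
The set $\{f_\vv:\vv\in K'\}$ is compact. By Lemma \ref{lem.unif}(1), \eqref{eq.mean} and \eqref{eq.derivs}, the $L^2(\mu_\vv)$ norm of $\wt\bfX_\vv$ on $\sfA^j$ is at most $C\sqrt j$ when $j$ is a power of two. Binary expansion extends this bound to all $j$.

We now use Ottaviani's stopping argument, and may assume that $\lambda$ is large. On the event in \eqref{eq.max}, some prefix $u$ of $w$ has $\|\wt\bfX_\vv(u)\|\ge\lambda\sqrt M/3$. Condition on the shortest such prefix. By \eqref{eq.gibbs}, the law of the remaining suffix has density at most $C$ with respect to $\mu_\vv$. So, with conditional probability at least $1/2$, the suffix has $\|\wt\bfX_\vv\|\le C\sqrt M$, and then $\|\wt\bfX_\vv(w)\|\ge\lambda\sqrt M/4$. Chebyshev's inequality gives \eqref{eq.max}.

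\smallskip
\textbf{Step 2: the perturbation.} By \eqref{eq.max} we can fix $A_1$ such that, for all $\vv\in K'$ and $m\ge1$, a word $w$ of length $m+1$ satisfies $\|\wt\bfX_\vv(w)\|\le A_1\sqrt m$ with $\mu_\vv$-probability at least $1/2$. We will choose a large integer $k$ and then a large number $A$, both independent of $\ep$ and $m$. For large $m$, put $t=A/\sqrt m$ and $G=K\cap4t\Z^n$, and define
\[
W=\big\{x\in\G:|x|=pm\text{ and }\|\bfX_\vu(x)\|\le A_1\sqrt m\text{ for some }\vu\in G\big\}.
\]
This set is symmetric because the potentials are. Put
\[
\wh\D=\D+\ep\,c_W\nabla\theta(\mathbf 0),\qquad\wh\psi=\psi-\ep\,c_W,\qquad\wh\theta=\theta_{\wh\D/\wh\psi}.
\]
By Lemma \ref{lem.count}(1), the new tuple is within $C\ep$ of the old one. It therefore lies in $\calX_n$ when $\ep$ is small.

By convexity, $\kappa(\vv)=\theta(\vv)-\langle\vv,\nabla\theta(\mathbf 0)\rangle$ is at least $\theta(\mathbf 0)>0$. We take $\ep$ so small that $\ep\kappa\le1$ on $K'$. Replacing $(\D,\psi)$ by $(\wh\D,\wh\psi)$ in the formula for $f_\vv$, while keeping the number $\theta(\vv)$, turns $f_\vv$ into $f_\vv+\ep\kappa(\vv)\wt c_W$. The pressure of this function is non-negative. So Proposition \ref{prop.coding}(4) and \eqref{eq.slope} give
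\begin{equation}\label{eq.compare}
C^{-1}P\big(f_\vv+\ep\kappa(\vv)\wt c_W\big)\le\wh\theta(\vv)-\theta(\vv)\le C\,P\big(f_\vv+\ep\kappa(\vv)\wt c_W\big).
\end{equation}

\smallskip
\textbf{Step 3: points of the grid.} Let $\vu\in G$. The geodesic of a word of length $jm+1$ consists of $j$ segments of length $pm$. Each of them represents an element of $W$ with $\mu_\vu$-probability at least $1/2$. By Lemma \ref{lem.count}(2) and \eqref{eq.mean}, we get $P'(f_\vu)[\wt c_W]\ge1/(2m)$. Convexity of $P$ and \eqref{eq.compare} then give
\begin{equation}\label{eq.low}
\wh\theta(\vu)-\theta(\vu)\ge\frac{\ep}{Cm}.
\end{equation}

\smallskip
\textbf{Step 4: points away from the grid.} Let $\vv\in K'$ be at distance at least $t$ from $G$. Suppose that $w\in\sfA^{km}$ has $\wt c_W(w)>0$. By Lemma \ref{lem.count}(3) and Proposition \ref{prop.coding}(1), some subword $w'$ has $\pi(w')\in B_CWB_C$. For large $m$ it follows that $\wt\psi(w')\ge m/C$, and that $\|\wt\bfX_\vu(w')\|\le A_1\sqrt m+C$ for some $\vu\in G$.

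The Hessian of $\theta$ is positive definite on $K'$ by Theorem \ref{thm.C2}, so $\|\nabla\theta(\vv)-\nabla\theta(\vu)\|\ge t/C$. Since $\bfX_\vv-\bfX_\vu=\psi\,(\nabla\theta(\vv)-\nabla\theta(\vu))$, we obtain $\|\wt\bfX_\vv(w')\|\ge A\sqrt m/C$ once $A$ is large. By \eqref{eq.max}, the words $w\in\sfA^{km}$ with $\wt c_W(w)>0$ have $\mu_\vv$-measure at most $Ck/A^2$. Also $\wt c_W\le k$ on $\sfA^{km}$. Therefore
\[
\sum_{|w|=km}\mu_\vv(w)e^{\wt c_W(w)}\le1+Cke^kA^{-2}\le2,
\]
provided that $A$ is large in terms of $k$.

The norms of $f_\vv$ and $\wt c_W$ are at most $C$. So \eqref{eq.Z} and \eqref{eq.gibbs} give $P(f_\vv+\wt c_W)\le C/(km)$, with $C$ independent of $k$ and $A$. By convexity of $P$ and \eqref{eq.compare},
\begin{equation}\label{eq.up}
0\le\wh\theta(\vv)-\theta(\vv)\le\frac{C\ep}{km}.
\end{equation}

\smallskip
\textbf{Step 5: conclusion.} If $\vu\in G$ and $m$ is large, then \eqref{eq.up} applies to $\vu+t\ve$, $\vu+2t\ve$ and $\vu+3t\ve$. Fix $k$ so large that \eqref{eq.low} and \eqref{eq.up} give
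\[
|\Delta_t(\wh\theta-\theta)(\vu)|\ge\frac{\ep}{2Cm}=\frac{\ep t^2}{2CA^2},
\]
and then fix $A$ as in Step 4. By \eqref{eq.third}, $\Delta_t\theta=o(t^2)$ uniformly on $K$. The proposition follows on taking $m$ large in terms of $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
For $j\ge1$, let $F_j\subset\calX_n$ be the set of tuples for which there is $\vv_0$ with $\|\vv_0\|\le j$ such that
\[
|\Delta_t\theta_{\D/\psi}(\vv_0+\vw)|\le j\,t^2\omega(r)\quad\text{whenever }t>0\text{ and }\|\vw\|+3t\le r\le1/j .
\]
By \eqref{eq.third}, every tuple that fails \eqref{eq.bad} belongs to some $F_j$. Each $F_j$ is closed in $\calX_n$, because $\vv_0$ ranges over a compact set and $\theta_{\D/\psi}(\vv)$ is jointly continuous.

Apply Proposition \ref{prop.bumps} to any tuple in $\calX_n$, with $K$ the ball of radius $j+1$ about the origin. Fix a small $\ep$, and take $t$ so small that $r=(2\sqrt n+3)t$ satisfies $r\le1/j$ and $j\omega(r)<c\ep$. Every $\vv_0$ with $\|\vv_0\|\le j$ is within $2\sqrt n\,t$ of a point of $K\cap4t\Z^n$. Hence $(\wh\D,\wh\psi)\notin F_j$. So $F_j$ is nowhere dense, which proves the first assertion.

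For the second assertion we check that the open set $\calX_n\cap(\calH_\G^{++})^{n+1}$ is non-empty. Choose elements $g_0,\dots,g_n$ of infinite order, no two of which have conjugate non-trivial powers. Let $\varphi_i$ be the metric of the Cayley graph coned off along the maximal elementary subgroups containing the $g_j$ with $j\ne i$. It is a symmetric potential by \cite[Theorem 1.6]{CR}. The group $\G$ is hyperbolic relative to these subgroups and $g_i$ is not parabolic, so $\ell_{\varphi_i}(g_j)>0$ exactly when $i=j$; see \cite{osin}. For large $s$, the potentials $d+s\varphi_i\in\calH_\G^{++}$ are therefore independent.

By Baire's theorem, some tuple of symmetric elements of $\calH_\G^{++}$ satisfies \eqref{eq.bad}. By Proposition \ref{prop.facts}(3), it is at bounded distance from a tuple of metrics in $\calD_\G$. Bounded changes do not affect $\theta$.
\end{proof}

\section{Convergence to the joint translation spectrum}\label{sec.rate}

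We cut a bounded number of pieces out of a long geodesic and glue them together. This is the idea behind Burago's theorem on periodic metrics \cite{burago}. The pieces are provided by a theorem of Stromquist and Woodall \cite{SW}: given $k$ non-atomic probability measures on an interval and $\alpha\in[0,1]$, some union of at most $k$ intervals has measure $\alpha$ for each of them.

\begin{proof}[Proof of Theorem \ref{thm.rate}]
Write $\J=\J_\psi(\D)$. By Proposition \ref{prop.facts}(5), $\bfL_\psi(S_R^{\ell_\psi}(T))\subset\J$. If $x\in S_R(T)$ and $x'$ is given by Proposition \ref{prop.facts}(4), then $\D_\psi(x)$ is within $O(1/T)$ of $\bfL_\psi(x')\in\J$. It remains to approximate a given point $\vp\in\J$. In the next two paragraphs the implied constants do not depend on $\vp$, $T$ or $R$.

Choose $x\in\G$ with $\psi(x)\ge T$ and $\|\D_\psi(x)-\vp\|\le1/T$. Let $o=x_0,\dots,x_L=x$ be a geodesic. Put $\mathbf F=(\D,\psi)$, and let $\gamma:[0,L]\to\R^{n+1}$ be the piecewise linear path with $\gamma(i)=\mathbf F(x_i)$. By \eqref{eq.lip}, $\gamma$ is $C$-Lipschitz with $C$ independent of $x$. Apply the Stromquist--Woodall theorem, with $\alpha=T/\psi(x)$, to the normalizations of the $n+2$ positive measures $dt$ and $(\gamma_j'+C+1)\,dt$. We obtain at most $n+2$ non-overlapping intervals $[a_i,b_i]$ with
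\[
\sum_i\big(\gamma(b_i)-\gamma(a_i)\big)=\alpha\big(\gamma(L)-\gamma(0)\big)=T(\vp,1)+O(1).
\]

Round the endpoints down to integers and put $u_i=x_{a_i}^{-1}x_{b_i}$. By \eqref{eq.add}, $\sum_i\mathbf F(u_i)=T(\vp,1)+O(1)$. Lemma \ref{lem.glue} gives $y\in\G$ with $\mathbf F(y)=T(\vp,1)+O(1)$. Proposition \ref{prop.facts}(4) then gives $y'\in\G$ whose vector of translation lengths satisfies the same estimate. For large $R$ we have $y\in S_R(T)$ and $y'\in S_R^{\ell_\psi}(T)$. Both $\D_\psi(y)$ and $\bfL_\psi(y')$ are within $O(1/T)$ of $\vp$, which proves the upper bounds.

Word metrics take integer values, and their translation lengths are rational with bounded denominators \cite[Theorem III.$\Gamma$.3.17]{BH}. For word metrics, each of the two approximating sets therefore has $O(T^n)$ points. If the metrics are independent, then $\J$ has non-empty interior. Covering $\J$ by $O(T^n)$ balls of radius $\delta$ then forces $\delta\ge1/(CT)$, by comparison of volumes.
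\end{proof}

\section{Further directions}\label{sec.questions}

The metrics of Theorem \ref{thm.sharp} are not constructed from geodesic currents, so our results do not settle the second question of \cite{JM}.

\begin{question}
Is the Manhattan curve of two filling currents on a closed hyperbolic surface analytic?
\end{question}

Our proof of Theorem \ref{thm.C2} uses a coding by a finite alphabet, and does not cover groups with cusps.

\begin{question}
Are the Manhattan manifolds of relatively Anosov groups \cite{RW} of class $C^2$?
\end{question}

\end{document}
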